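\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sfT}{{\mathsf T}}
\newcommand{\sfS}{{\mathsf S}}
\newcommand{\sfR}{{\mathsf R}}
\newcommand{\sfK}{{\mathsf K}}
\newcommand{\sfL}{{\mathsf L}}
\newcommand{\sfG}{{\mathsf G}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[A short proof of the orbifold GKM theorem]
{A short proof of the GKM theorem for\\ Hamiltonian torus actions on orbifolds}
\author{Claude}
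\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Holm and Matsumura's injectivity and GKM theorem for Hamiltonian torus actions on orbifolds $[M/\sfS]$. One argument covers rational and integer coefficients, and it allows torsion in cohomology. It uses no geometry of the 1-skeleton and no freeness of equivariant cohomology: its algebraic content is that $t_2a=t_1b$ in a polynomial ring forces $t_1$ to divide $a$. We also show that if stabilizers are assumed connected only at the fixed points, the integral statement holds modulo torsion but can fail as it stands.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant cohomology of a space with a torus action can often be read off from its smallest orbits. This principle is due to Chang and Skjelbred \cite{CS}, and became a standard tool through the work of Goresky, Kottwitz and MacPherson \cite{GKM}. Holm and Matsumura \cite{HM} established it for Hamiltonian actions on orbifolds that are global quotients by a torus. The purpose of this paper is to give a simpler proof of their theorem.

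Let $\sfT$ be a compact torus, $\sfS$ a subtorus, and $r$ the dimension of $\sfR:=\sfT/\sfS$. Let $M$ be a closed $\sfT$-manifold on which $\sfS$ acts with finite stabilizers. We assume that $[M/\sfS]$ is a {\bf Hamiltonian $\sfR$-orbifold} \cite{LT,HM}. Thus $M$ carries a closed invariant $2$-form $\omega$ with $\ker\omega_x=T_x(\sfS x)$ for all $x$, and an invariant map $\mu:M\to\Ann\fs\subset\ft^*$ whose components satisfy
\[
d\mu^\xi=\omega(\xi_M,-)\qquad(\xi\in\ft).
\]
By definition, $H^*_\sfR([X/\sfS]):=H^*_\sfT(X)$ for an invariant subset $X\subset M$. Every stabilizer $\sfT_x$ has dimension at most $r$. The {\bf orbifold fixed points} $[F/\sfS]$ and the {\bf orbifold 1-skeleton} $[M_1/\sfS]$ are given by
\[
F:=\{x\mid\dim\sfT_x=r\},\qquad M_1:=\{x\mid\dim\sfT_x\geq r-1\}.
\]
We write $i:F\to M$ and $j:F\to M_1$ for the inclusions. The main theorem of \cite{HM}, Theorem A there, is the following.

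\begin{thmx}[Theorems \ref{injectivity} and \ref{GKM} below]\label{A}
With rational coefficients, the map
\[
i^*:H^*_\sfR([M/\sfS])\to H^*_\sfR([F/\sfS])
\]
is injective and has the same image as
\[
j^*:H^*_\sfR([M_1/\sfS])\to H^*_\sfR([F/\sfS]).
\]
With integer coefficients, $i^*$ is injective if the isotropy weights along $F$ are primitive. If in addition the stabilizers are connected, then $\im i^*=\im j^*$.
\end{thmx}

We need primitivity only on the negative normal bundles of one generic component of $\mu$, and connectedness only outside $M_1$. In \cite[Theorem 5.5]{HM} the integral equality is also asserted when stabilizers are connected only along $F$. That version is false (Example \ref{example}), so we prove the following correction instead.

\begin{thmx}[Theorem \ref{torsion} below]\label{B}
If the isotropy weights are primitive, then over $\Z$ the images of $i^*$ and $j^*$ agree modulo the torsion subgroup of $H^*_\sfT(F;\Z)$. They are equal if, moreover, $\sfT_x$ is connected for all $x\in F$ and $H^*(F/\sfS;\Z)$ is torsion-free.
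\end{thmx}

There are two established routes to results of this kind. The route of \cite{HM}, which follows Tolman and Weitsman \cite{TW}, uses local normal forms to divide the 1-skeleton into Hamiltonian orbifolds. It repeats the Morse theory on each piece, and combines the outcomes through a coprimality lemma for Euler classes. The other route starts from a module-theoretic property of $H^*_\sfT(M)$. This is freeness in \cite{CS} and \cite[Theorem 7.3.4]{AF}, reflexivity in \cite{AFP}, and the Cohen--Macaulay property for actions without fixed points in \cite{GT,FP2}. For trivial $\sfS$, Franz and Puppe \cite{FP1} prove the integral theorem with torsion allowed, by computing Tor modules over an enlarged ground ring. See \cite{F} for a survey and \cite{Z} for disconnected stabilizers.

Our proof uses Morse theory once, on $M$ itself. This gives injectivity. It also reduces the GKM theorem to showing that a class on $M_1$ is divisible by the negative Euler class at the lowest component $C$ of $F$ where it is non-zero. The class extends over $M$ after multiplication by suitable characters, and so the product is divisible. We then cancel the characters. This is possible because each of them can be chosen in two ways that give two different variables of the polynomial ring $H^*_\sfT(C)$.

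Sections \ref{sec:fixed} and \ref{sec:inj} contain the argument of Atiyah--Bott \cite{AB} and Kirwan \cite{K}, arranged as in \cite{TW,HM}; they are included to make the proof complete. The simplification is in Section \ref{sec:GKM}. Its extension lemma is the usual step in the proof of the localization theorem, and cancellation by a pair of coprime elements is the idea behind \cite{CS}. What appears to be new is to cancel at one fixed component at a time, with a pair that depends on the component. This removes the need both to factor the Euler class and to know the module structure of $H^*_\sfT(M)$. Section \ref{sec:torsion} proves Theorem \ref{B} and is not used for Theorem \ref{A}.

\section{Orbifold fixed points and the Morse--Bott property}\label{sec:fixed}

In this section we check that a generic component of $\mu$ is a Morse--Bott function. Apart from basic algebraic topology, the paper relies on three standard facts about a closed $\sfT$-manifold $M$.
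\begin{enumerate}
\item (Slice theorem \cite{B}.) Only finitely many stabilizers occur. Near a point $x$, the action of $\sfT_x$ is linear in a suitable chart, and all stabilizers lie in $\sfT_x$.
\item (Morse--Bott theory \cite[\S4]{W}.) When an invariant Morse--Bott function passes a critical value, the sublevel set changes, up to equivariant deformation retraction, by attaching the negative disk bundles of the critical components at that value along their sphere bundles.
\item (Equivariant cells \cite{I}.) $M$ is a finite $\sfT$-CW complex. That is, it is built from finitely many cells $\sfT/\sfG\times D^d$, with $\sfG\subset\sfT$ closed.
\end{enumerate}

A point $x$ is critical for $\mu^\xi$ exactly when $\xi_M|_x\in T_x(\sfS x)$, that is, when $\xi\in\fs\oplus\ft_x$. This subspace equals $\ft$ exactly when $x\in F$. So for $\xi$ outside finitely many proper subspaces, the critical set of $\mu^\xi$ is $F$. We call such a $\xi$ {\bf generic}, fix one, and put $f:=\mu^\xi$.

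\begin{lemma}\label{MB}
Each component $C$ of $F$ is a closed invariant submanifold, and the identity component $\sfK$ of $\sfT_x$ is the same for all $x\in C$. The function $f$ is Morse--Bott. Its negative normal bundle $E_C\to C$ is a $\sfT$-equivariant complex vector bundle on which $\sfK$ acts with non-zero weights.
\end{lemma}

\begin{proof}
Let $x\in F$ and let $\sfK$ be the identity component of $\sfT_x$. Then $M^\sfK\subset F$, since $\dim\sfK=r$, and the two sets agree near $x$ by (1). Hence $\sfK$ is locally constant on $F$, and $C$ is a component of the submanifold $M^\sfK$. It is invariant because $\sfT$ is connected.

Write $TM|_C=TC\oplus\nu$, where $\nu$ is the sum of the non-trivial $\sfK$-isotypic summands. By invariance, $TC$ and $\nu$ are $\omega$-orthogonal. As $\ker\omega\subset TC$, the bundle $\nu$ is symplectic. Choose a $\sfT$-invariant compatible complex structure on it, and let $\nu=\bigoplus_{\alpha\neq0}\nu_\alpha$ be the decomposition by $\sfK$-weights.

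Let $\zeta$ be the $\ft_x$-component of $\xi\in\fs\oplus\ft_x$. Then $f=\mu^\zeta$, so $df=\omega(\zeta_M,-)$. In a linear chart at $x$, the field $\zeta_M$ is $v\mapsto\zeta\cdot v$. The Hessian of $f$ on $\nu_x$ is therefore
\[
\omega_x(\zeta\cdot v,v)=-\sum_\alpha\alpha(\zeta)\,|v_\alpha|^2 .
\]
No $\alpha(\zeta)$ vanishes, for otherwise $\zeta_M$ would vanish along $\nu_\alpha$ in the chart, giving critical points near $x$ outside $M^\sfK$. Thus $f$ is Morse--Bott and $E_C=\bigoplus_{\alpha(\zeta)>0}\nu_\alpha$.
\end{proof}

\section{Euler classes and injectivity}\label{sec:inj}

From now on cohomology has coefficients in a commutative ring $k$. We use the same letter for a character of a torus and for its Chern class in degree $2$. In this section and the next we assume that
\begin{itemize}
\item[(H1)] every weight of every $E_C$ is a primitive character times an integer that is invertible in $k$.
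\end{itemize}
This holds for $k=\Q$ by Lemma \ref{MB}, and for every $k$ if the weights are primitive.

Let $C$ and $\sfK$ be as in Lemma \ref{MB}, and choose a splitting $\sfT=\sfK\times\sfL$. Since $\sfK$ acts trivially on $C$, the K\"unneth formula gives
\begin{equation}\label{poly}
H^*_\sfT(C)=B[t_1,\dots,t_r],\qquad B:=H^*_\sfL(C),
\end{equation}
for any basis $t_1,\dots,t_r$ of $\Hom(\sfK,S^1)$. A character of $\sfT$ that restricts to $\sum n_at_a$ on $\sfK$ has class $\sum n_at_a+b$ for some $b\in B^2$.

\begin{lemma}[cf.\ {\cite[Proposition 13.4]{AB}}]\label{euler}
The equivariant Euler class $e_C\in H^*_\sfT(C)$ of $E_C$ is not a zero divisor.
\end{lemma}

\begin{proof}
Grade \eqref{poly} by the degree in $B$. Restricting to the $\sfK$-equivariant cohomology of a point of $C$ shows that the term of $e_C$ of $B$-degree zero is the product of the weights of $E_C$. By (H1), each weight is a unit times a variable in a suitable basis, so it is not a zero divisor. Hence for $z\neq0$, the lowest term of $z$ contributes a non-zero lowest term to $e_Cz$.
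\end{proof}

Let $c_1<\dots<c_n$ be the critical values of $f$. Put $F_l:=F\cap f^{-1}(c_l)$ and $F_{<l}:=F_1\cup\dots\cup F_{l-1}$. Let $e_l\in H^*_\sfT(F_l)$ be the class that equals $e_C$ on each component $C$ of $F_l$.

\begin{theorem}\label{injectivity}
Assume {\rm(H1)}. Then $i^*:H^*_\sfT(M)\to H^*_\sfT(F)$ is injective, and for each $l$,
\begin{equation}\label{leading}
\bigl\{\,u|_{F_l}\ \big|\ u\in H^*_\sfT(M),\ u|_{F_{<l}}=0\,\bigr\}=e_l\,H^*_\sfT(F_l).
\end{equation}
\end{theorem}

\begin{proof}
Put $X_0:=\emptyset$ and $X_l:=f^{-1}(-\infty,c_l+\epsilon]$ for small $\epsilon>0$. By (2) and the Thom isomorphism, $H^*_\sfT(X_l,X_{l-1})\cong H^*_\sfT(F_l)$, and the composite
\[
\rho_l:H^*_\sfT(X_l,X_{l-1})\to H^*_\sfT(X_l)\to H^*_\sfT(F_l)
\]
becomes multiplication by $e_l$. It is injective by Lemma \ref{euler}, so the long exact sequence of the pair breaks into short exact sequences
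\[
0\to H^*_\sfT(X_l,X_{l-1})\to H^*_\sfT(X_l)\to H^*_\sfT(X_{l-1})\to0 .
\]
We claim that a class on $X_l$ vanishing on $F\cap X_l$ is zero. By induction it vanishes on $X_{l-1}$, so it comes from a relative class, and this lies in $\ker\rho_l=0$. The case $l=n$ is the injectivity of $i^*$.

By the claim for $l-1$, the classes on $X_l$ that vanish on $F_{<l}$ are exactly those coming from $H^*_\sfT(X_l,X_{l-1})$. By the short exact sequences, they all extend to $M$. So the left side of \eqref{leading} is $\im\rho_l$.
\end{proof}

\section{The GKM theorem by cancellation}\label{sec:GKM}

We need two short lemmas. For a closed subgroup $\sfG\subset\sfT$, let $\sfG^\perp$ denote the group of characters of $\sfT$ that are trivial on $\sfG$.

Choose a cell structure as in (3). The set $M_1$ is closed by (1), and the stabilizer is constant on each open cell, so $M_1$ is a subcomplex. Thus $M$ is obtained from $M_1$ by successively attaching cells $\sfT/\sfG_a\times D^{n_a}$ for $a=1,\dots,m$. Each $\sfG_a$ is the stabilizer of a point outside $M_1$, so $\dim\sfG_a\leq r-2$.

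\begin{lemma}[Extension]\label{extend}
Let $\eta\in H^*_\sfT(M_1)$. For every choice of $\chi_a\in\sfG_a^\perp$, the class $\chi_1\cdots\chi_m\,\eta$ extends to $M$.
\end{lemma}

\begin{proof}
The obstruction to extending a class $\theta$ over the $a$-th cell is its coboundary
\[
\delta\theta\in H^*_\sfT\bigl(\sfT/\sfG_a\times(D^{n_a},\partial D^{n_a})\bigr).
\]
Since $\chi_a$ vanishes in $H^*_\sfT(\sfT/\sfG_a)=H^*(B\sfG_a)$, we have $\delta(\chi_a\theta)=\chi_a\delta\theta=0$. So $\chi_a\theta$ extends. Apply this to each cell in turn.
\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
Let $\sfG\subset\sfT$ be a closed subgroup such that $\dim\sfG\leq r-2$ and $|\pi_0(\sfG)|$ is invertible in $k$. Let $C$ be a component of $F$ and $y\in H^*_\sfT(C)$. If $e_C$ divides $\chi y$ for all $\chi\in\sfG^\perp$, then $e_C$ divides $y$.
\end{lemma}

\begin{proof}
We first find two elements of $\sfG^\perp$ that can serve as variables in \eqref{poly}. The subgroup $\sfG\cap\sfK$ has codimension $s\geq2$ in $\sfK$. By the Smith normal form, in suitable coordinates $t_1,\dots,t_r$ on $\sfK$,
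\[
\sfG\cap\sfK=\Z/d_1\times\dots\times\Z/d_s\times(S^1)^{r-s},\qquad d_1\mid d_2\mid\dots\mid d_s .
\]
If a prime $p$ divides $d_2$, then $\sfG$ contains $(\Z/p)^{r-1}$. This group does not fit in a torus of dimension at most $r-2$, so $p$ divides $|\pi_0(\sfG)|$. Hence $d_1$ and $d_2$ are invertible in $k$. The characters $d_1t_1$ and $d_2t_2$ of the closed subgroup $\sfK/(\sfG\cap\sfK)\subset\sfT/\sfG$ extend to characters $\chi,\psi\in\sfG^\perp$. In \eqref{poly} we have $\chi\in d_1t_1+B^2$ and $\psi\in d_2t_2+B^2$, so
\[
H^*_\sfT(C)=B[\chi,\psi,t_3,\dots,t_r]
\]
is a polynomial ring in these variables.

Now write $\chi y=e_Cz$ and $\psi y=e_Cw$. Since $e_C$ is not a zero divisor, $\psi z=\chi w$. Setting $\chi=0$ shows that $z=\chi z'$ for some $z'$. Then $\chi y=\chi e_Cz'$, and so $y=e_Cz'$.
\end{proof}

\begin{theorem}\label{GKM}
Assume {\rm(H1)}, and assume that
\begin{itemize}
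\item[\rm(H2)] $|\pi_0(\sfT_x)|$ is invertible in $k$ for every $x\notin M_1$.
\end{itemize}
Then $\im i^*=\im j^*$.
\end{theorem}

\begin{proof}
Since $i$ factors through $j$, we have $\im i^*\subset\im j^*$. Conversely, suppose that $\eta\in H^*_\sfT(M_1)$ vanishes on $F_{<l}$, and let $C$ be a component of $F_l$. By Lemma \ref{extend} and \eqref{leading},
\[
e_C\ \text{ divides }\ \chi_1\cdots\chi_m\,\eta|_C\qquad\text{for all choices of }\chi_a\in\sfG_a^\perp .
\]
Fix $\chi_1,\dots,\chi_{m-1}$ and let $\chi_m$ vary. Lemma \ref{cancel} removes the factor $\chi_m$. Removing the other factors in the same way, we find that $e_C$ divides $\eta|_C$.

By \eqref{leading} again, some $u\in H^*_\sfT(M)$ vanishes on $F_{<l}$ and agrees with $\eta$ on $F_l$. Then $\eta-u|_{M_1}$ vanishes on $F_{<l}\cup F_l$. Starting from an arbitrary $\eta$ and doing this for $l=1,\dots,n$, we express $j^*\eta$ as a sum of elements of $\im i^*$.
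\end{proof}

Both hypotheses are automatic for $k=\Q$. For $k=\Z$, (H1) holds if the weights are primitive, and (H2) holds if the stabilizers are connected. This completes the proof of Theorem \ref{A}.

\section{Disconnected stabilizers and an example}\label{sec:torsion}

In this section the coefficients are $\Z$, and we drop (H2). Let $N$ be the least common multiple of the numbers $|\pi_0(\sfT_x)|$ for $x\notin M_1$.

\begin{theorem}\label{torsion}
Suppose that the weights of every $E_C$ are primitive. Then each class in $\im j^*$ differs from a class in $\im i^*$ by an element killed by a power of $N$. Hence $\im i^*=\im j^*$ if $H^*_\sfT(F;\Z)$ has no $p$-torsion for the primes $p$ dividing $N$. This is the case if $\sfT_x$ is connected for all $x\in F$ and $H^*(F/\sfS;\Z)$ is torsion-free.
\end{theorem}

\begin{proof}
Let $\eta\in H^*_\sfT(M_1;\Z)$. The Borel constructions have finite type, so their cohomology commutes with inverting $N$. Theorem \ref{GKM} over $\Z[1/N]$ therefore gives a power $q$ of $N$ and an integral class $u$ with $q\,j^*\eta=i^*u$. The reduction of $u$ modulo $q$ vanishes on $F$, so it is zero by Theorem \ref{injectivity} over $\Z/q$. By the Bockstein sequence, $u=qv$ for some integral class $v$. Thus $q(j^*\eta-i^*v)=0$.

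If the stabilizers along $C$ are connected, then $\sfL$ acts freely on $C$, with the same orbits as $\sfS$. So $B=H^*(C/\sfS;\Z)$ in \eqref{poly}, which gives the last assertion.
\end{proof}

Some condition on torsion is necessary. The example below uses two known devices: products of spheres as in \cite[\S4]{TW}, and a fixed factor with $2$-torsion as in \cite[\S4]{HM}. Examples marking the limits of the integral theorem were given earlier by Franz and Puppe \cite[\S5]{FP1}, and we claim no novelty for the construction.

\begin{example}\label{example}
Let $\sfS$ be trivial and $\sfT=(S^1)^2$, and put $\alpha=t_1+t_2$ and $\beta=t_1-t_2$. Let $Y$ be a closed connected symplectic manifold with a class $\tau\in H^2(Y;\Z)$ of order $2$, such as an Enriques surface. Consider the Hamiltonian $\sfT$-manifold
\[
M=Y\times S^2_\alpha\times S^2_\beta,
\]
where $\sfT$ fixes $Y$ and rotates the spheres by $\alpha$ and $\beta$. Denote the poles of each sphere by $0$ and $\infty$, labeled so that $f$ is maximal on $C:=Y\times\{(\infty,\infty)\}$. All weights are primitive and $\sfT_x=\sfT$ for all $x\in F$, so the hypotheses of \cite[Theorem 5.5]{HM} hold.

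The 1-skeleton is the union of $Y\times S^2_\alpha\times\{0,\infty\}$ and $Y\times\{0,\infty\}\times S^2_\beta$, which meet in $F$. Let $y\in H^4_\sfT(F;\Z)$ equal $\tau\alpha=\tau\beta$ on $C$, and zero elsewhere. Then $y$ extends over each of the two pieces: take $\tau$ times the Thom class of $C$ in that piece. By the Mayer--Vietoris sequence, $y\in\im j^*$.

If $y$ were in $\im i^*$, then by \eqref{leading} the class $\tau\alpha$ would be a multiple of $e_C=\pm\alpha\beta$, and for degree reasons an integer multiple. But $\tau\alpha$ has order $2$, while $\alpha\beta$ has infinite order. Thus $\im i^*\neq\im j^*$.

Here the points outside $M_1$ have stabilizer $\Z/2$, in agreement with Theorems \ref{GKM} and \ref{torsion}. The step of \cite{HM} that fails is the integral case of the coprimality lemma \cite[Lemma 5.1]{HM}, since $\tau\alpha$ is divisible by $\alpha$ and by $\beta$ but not by $\alpha\beta$.
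\end{example}

\end{document}
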